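\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}_\infty}

\title{Short proofs of the trajectorial dissipation formulae\\ for entropy and Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fontbona and Jourdain found the Doob--Meyer decomposition of a convex function of the likelihood ratio of two diffusions, read backward in time. We give a short proof of their theorem in its full generality, with degenerate noise and with densities that may vanish and need not be differentiable. The gradient of the likelihood ratio is read off from a martingale, so no analysis of the densities is required. We also derive their non-intrinsic Bakry--\'Emery criterion from one commutator identity, without stochastic flows.
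\end{abstract}

\section*{Introduction}

We study the marginal laws $P_t$ and $Q_t$ of the solutions to
\begin{equation}\label{sde}
dX_t=\sigma(t,X_t)\,dW_t+b(t,X_t)\,dt
\end{equation}
issued from two probability measures $P_0$ and $Q_0$ on $\R^d$, where $W$ is a Brownian motion in $\R^{d'}$. We fix a function $U$ such that
\begin{itemize}
\item[$H0)$] $U:[0,\infty)\to\R$ is convex and bounded from below,
\end{itemize}
and set $H_U(P|Q)=\int U(\frac{dP}{dQ})\,dQ$ if $P\ll Q$, and $H_U(P|Q)=+\infty$ otherwise.

Along the solution issued from $Q_0$, the ratio $\frac{dP_t}{dQ_t}(X_t)$ is a backward martingale \cite{Pav,FJ}. Its image by $U$ is thus a backward submartingale, with mean $H_U(P_t|Q_t)$. The main theorem of Fontbona and Jourdain \cite[Theorem 1.4]{FJ} makes the Doob--Meyer decomposition of this submartingale explicit. Their second principal result \cite[Theorem 2.4]{FJ} is a criterion for exponential decay of the Fisher information which depends on $\sigma$, and not only on $a=\sigma\sigma^*$.

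For Langevin diffusions with smooth positive densities, the decomposition follows directly from It\^o's formula; see Karatzas, Schachermayer and Tschiderer \cite{KST}, and \cite{TY} for McKean--Vlasov equations. Cattiaux, Conforti, Gentil and L\'eonard \cite{CCGL} relate the gradient of the likelihood ratio to the reversed drifts when the usual relative entropy is finite and the reference drifts are locally bounded. Feng and Li \cite{FL} obtain Bochner formulae for smooth degenerate diffusions. These works do not cover the hypotheses of \cite{FJ}, under which we know of no proof but the original one.

Section \ref{s1} treats the main theorem. Its proof in \cite{FJ} begins with an analytic construction of $\nabla\ln\frac{dP_t}{dQ_t}$, which rests on showing that a difference of two distributional drifts lies in the range of $a$. Our observation is that this stage can be removed. Once the likelihood ratio is written as a stochastic integral, Girsanov's theorem displays that difference as $a$ times a vector. For the integral representation we spell out the classical argument of Douglas \cite{Dou} and Jacod and Yor \cite{JY}, which takes a few lines here. Beyond textbook stochastic calculus, the only input is the time reversal theorem of \cite{MNS}. It is needed to formulate the result, and \cite{FJ} uses it too.

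Section \ref{s2} treats the criterion. We compute with the columns of $\sigma$ as vector fields. The curvature term then depends only on the gradient of the function under study, so it can be identified on linear functions. One point, the meaning of the Fisher information at time $0$, requires a convention (Remark \ref{zero}). Proofs are in Appendices \ref{A} and \ref{B}, and Appendix \ref{C} compares them with those of \cite{FJ}.

Repeated indices are summed, and matrices carry the Hilbert--Schmidt norm.

\section{Dissipation of convex entropies along reversed paths}\label{s1}

Fix $T>0$. We use the following notation.
\begin{itemize}
\item $\Q^T$ and $\P^T$ are the laws of $(X_{T-t})_{t\le T}$ when $X_0$ has law $Q_0$ and $P_0$, respectively. Expectation under $\Q^T$ is written $\E^T$.
\item $Y$ is the canonical process on $C([0,T],\R^d)$, and $(\G_t)$ is its filtration with the usual $\Q^T$-augmentation.
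\end{itemize}
The hypotheses are those of \cite{FJ}.
\begin{itemize}
\item[$H1)$] Uniformly in $t\le T$, the coefficients $b,\sigma$ are bounded at $x=0$ and locally Lipschitz in $x$. Either they are globally Lipschitz, or the solution $X_{s,t}(x)$ started from $x$ at time $s$ does not explode and, for every compact set $K$,
\[
\sup_{x\in K,\,s\le T}\E\exp\int_s^T\Big(4|\nabla b|+8\sum_j|\nabla\sigma_{\bullet j}|^2\Big)(t,X_{s,t}(x))\,dt<\infty .
\]
\item[$H2)_Q$] For $t>0$, $Q_t$ has a Lebesgue density $q_t$.
\item[$H3)_Q$] The distributions $\partial_j(a_{ij}q_t)$ are functions, integrable on $[0,T]\times K$ for every compact set $K$.
\end{itemize}
Put $\bar\sigma(t,\cdot)=\sigma(T-t,\cdot)$, $\bar a=\bar\sigma\bar\sigma^*$ and
\[
\bar b^Q_i(t,\cdot)=-b_i(T-t,\cdot)+\frac{\partial_j(\bar a_{ij}(t,\cdot)\,q_{T-t})}{q_{T-t}},
\]
the quotient being $0$ where $q_{T-t}=0$. The same notation applies to $P$, with densities $p_t$.

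\begin{thm}[Millet, Nualart and Sanz {\cite[Theorem 3.3]{MNS}}]\label{mns}
Under $H1)$, $H2)_Q$ and $H3)_Q$, the law $\Q^T$ solves the martingale problem $(MP)_Q$: for every $\varphi\in C_0^\infty(\R^d)$,
\[
M^\varphi_t=\varphi(Y_t)-\varphi(Y_0)-\int_0^t\Big(\tfrac12\bar a_{ij}\partial_{ij}\varphi+\bar b^Q_i\partial_i\varphi\Big)(s,Y_s)\,ds,\qquad t\le T,
\]
is a martingale.
\end{thm}

The statement in \cite{MNS} is for $t<T$. It extends to $t=T$ because $H3)_Q$ makes the integrand $dt\otimes\Q^T$-integrable. As usual, it follows that
\[
M_t=Y_t-Y_0-\int_0^t\bar b^Q(s,Y_s)\,ds
\]
is a continuous local martingale with bracket $\int_0^t\bar a(s,Y_s)ds$, and that $M^\varphi=\int\nabla\varphi(Y)\cdot dM$. We call $\Q^T$ \emph{extremal} if it is not the midpoint of two distinct solutions of $(MP)_Q$ with initial law $Q_T$.

Suppose that $P_0=fQ_0$. Then $\P^T=f(Y_T)\Q^T$, and $H2)_Q$ implies $H2)_P$. With $\rho_t=dP_{T-t}/dQ_{T-t}$, the Markov property gives
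\[
D_t:=\E^T\big(f(Y_T)\,\big|\,Y_s,\ s\le t\big)=\rho_t(Y_t).
\]
Under $H3)_Q$ and $H3)_P$, a \emph{gradient} of $\rho$ is any Borel vector field $\nabla\rho$ such that
\begin{equation}\label{grad}
\bar a\,\nabla\rho=\rho\,(\bar b^P-\bar b^Q)\qquad q_{T-t}(x)\,dx\,dt\text{-a.e.}
\end{equation}
The field $\nabla[p_{T-t}/q_{T-t}]$ of \cite{FJ} satisfies \eqref{grad} by its definition. So does the ordinary gradient, when $a,p,q$ are $C^1$ in space and $q>0$.

\begin{lem}\label{rep}
Assume $H1)$, $H2)_Q$, $H3)_Q$, $H3)_P$, $P_0\ll Q_0$, and that $\Q^T$ is extremal. Then $\rho$ has a gradient, $D$ has a continuous version, and for every gradient
\[
D_t=D_0+\int_0^t\nabla\rho_s(Y_s)\cdot dM_s,\qquad t\le T .
\]
\end{lem}

Let $R=\inf\{t\le T:D_t=0\}$, with $\inf\emptyset=\infty$, and let $L^r_t(D)$ be the local time of $D$ at level $r$. On $(0,\infty)$, let $U'_-$ be the left derivative of $U$ and $U''(dr)$ its second derivative measure. Finally let $\Delta U(0)=U(0+)-U(0)\le0$.

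\begin{thm}[{\cite[Theorem 1.4]{FJ}}]\label{main}
Assume $H1)$, $H2)_Q$, $H3)_Q$, $H3)_P$, $H_U(P_0|Q_0)<\infty$, and that $\Q^T$ is extremal. Then the Doob--Meyer decomposition of $U(D)$ on $[0,T]$ is
\begin{equation}\label{dm}
\begin{split}
U(D_t)=U(D_0)&+\int_0^tU'_-(D_s)\1_{s<R}\,\nabla\rho_s(Y_s)\cdot dM_s\\
&+\frac12\int_{(0,\infty)}L^r_t(D)\,U''(dr)-\Delta U(0)\1_{0<R\le t}.
\end{split}
\end{equation}
The stochastic integral is a true martingale, and the second line is integrable. If $U$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, the second line equals
\begin{equation}\label{c2}
\frac12\int_0^t\big(U''(\rho)\,\nabla^*\rho\,\bar a\,\nabla\rho\big)(s,Y_s)\1_{s<R}\,ds .
\end{equation}
\end{thm}

Since $H_U(P_t|Q_t)=\E^TU(D_{T-t})$, taking expectations gives the usual dissipation formula.

\begin{cor}\label{cor}
In the situation of \eqref{c2},
\[
H_U(P_0|Q_0)-H_U(P_T|Q_T)=\frac12\int_0^T\!\!\int_{\{\rho_s>0\}}U''(\rho_s)\,|\bar\sigma^*\nabla\rho_s|^2\,q_{T-s}\,dx\,ds .
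\]
\end{cor}

\section{Fisher information and the non-intrinsic criterion}\label{s2}

We now assume the following. The H\"older and boundedness conditions added in \cite{FJ} will not be needed.
\begin{itemize}
\item[$H4)$] The coefficients do not depend on time and satisfy $H1)$, with $\sigma\in C^2$ and $b\in C^1$.
\item[$H5)$] $Q_0=p_\infty dx$ is invariant, and $p_\infty$ is positive and $C^2$.
\item[$H6)^T$] The densities $p_t$, and their spatial derivatives up to order two, are continuous on $(0,T]\times\R^d$.
\item[$H7)$] $U$ is continuous on $[0,\infty)$ and $C^4$ on $(0,\infty)$, with $(U^{(3)})^2\le\frac12U''U^{(4)}$.
\end{itemize}
Condition $H7)$ says that $1/U''$ is concave on every interval where $U''>0$. It therefore cannot blow up at an endpoint lying in $(0,\infty)$. We discard the trivial case $U''\equiv0$, so that $U''>0$ everywhere. Then $1/U''$ is nondecreasing and $U^{(4)}\ge0$. Hence $U''$ and $|U^{(3)}|$ are nonincreasing, as noted in \cite{FJ}.

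Write $u_t=p_t/p_\infty$, so that $\rho_t=u_{T-t}$. The Fisher information is
\begin{equation}\label{fish}
I(t)=\frac12\int_{\{u_t>0\}}U''(u_t)\,|\sigma^*\nabla u_t|^2\,p_\infty\,dx,\qquad t>0 .
\end{equation}
We need some further notation.
\begin{itemize}
\item $L=\frac12a_{kl}\partial_{kl}+b\cdot\nabla$ and $\bar L=\frac12a_{kl}\partial_{kl}+\bar b\cdot\nabla$, where $\bar b=\bar b^Q$ is $C^1$.
\item $V_i=\sigma_{\bullet i}\cdot\nabla$, and $\dv Z=p_\infty^{-1}\partial_k(p_\infty Z_k)$. The commutator $[\bar L,V_i]$ is a second order operator with continuous coefficients, so it acts on $C^2$ functions.
\item To $v\in C^2$ we attach
\[
g_i=V_iv,\qquad K_{ji}=V_jV_iv,\qquad S=\tfrac12(K+K^*),\qquad c=K-K^*,\qquad J=g_i\,c_{ji}\,\sigma_{\bullet j}.
\]
\end{itemize}
Since $c_{ji}=[V_j,V_i]v$, the field $J$ is $C^1$. Moreover
\begin{equation}\label{alg}
|K|^2=|S|^2+\tfrac14|c|^2,\qquad J\cdot\nabla v=g_ig_jc_{ji}=0 .
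\end{equation}
The matrix $\Theta$ of \cite{FJ} is the symmetric part of the matrix whose $(l,l')$ entry is
\begin{equation}\label{theta}
\begin{split}
&-\tfrac12b_m\partial_ma_{ll'}-\tfrac14a_{mk}\partial_{mk}a_{ll'}\\
&+a_{kl'}\big(\partial_kb_l-\partial_{kj}a_{lj}-a_{lj}\partial_{kj}\ln p_\infty-\partial_ka_{lj}\,\partial_j\ln p_\infty\big)\\
&-\tfrac14\big(a_{mk}\,\partial_m\sigma_{li}\,\partial_k\sigma_{l'i}+\sigma_{ki}\,\partial_k\sigma_{lj}\,\sigma_{mj}\,\partial_m\sigma_{l'i}\big)\\
&+\sigma_{ki}a_{ml'}\,\partial_m\sigma_{li}\,\partial_k\ln p_\infty+\partial_k\big(\sigma_{ki}a_{ml'}\,\partial_m\sigma_{li}\big).
\end{split}
\end{equation}

\begin{lem}\label{boch}
For every $v\in C^2(\R^d)$,\quad $g_i\,[\bar L,V_i]v+\frac18|c|^2-\dv J=\nabla^*v\,\Theta\,\nabla v$.
\end{lem}

From now on $g,K,S,c,J$ are attached to $v=\rho_t$, and stochastic differentials are evaluated at $(t,Y_t)$.

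\begin{prop}\label{path}
Let $\delta>0$, $\kappa(r)=U''(r+\delta)$ and $F=\frac12\kappa(\rho)|g|^2$. Under $H4)$--$H7)$, on $[0,T)$,
\[
dF=\nabla F\cdot dM+\Big(\kappa(\rho)\,\nabla^*\rho\,\Theta\,\nabla\rho+\dv\big(\kappa(\rho)J\big)+\Lambda\Big)dt,
\]
where, with $\kappa$ and its derivatives taken at $\rho$,
\[
\Lambda=\frac\kappa2\Big|S+\frac{\kappa'}{\kappa}gg^*\Big|^2+\Big(\frac{\kappa''}4-\frac{\kappa'^2}{2\kappa}\Big)|g|^4\ge0 .
\]
\end{prop}

To take expectations we use the following condition. It is implied by the condition of the same name in \cite{FJ} (see Appendix \ref{C}).
\begin{itemize}
\item[$H6')^T$] For every $T'<T$, the following function is $p_\infty dx\,dt$-integrable on $[0,T']\times\R^d$:
\[
(|U^{(3)}(\rho)|\wedge1)^2|g|^6+(U''(\rho)\wedge1)^2\big|\sigma^*\nabla|g|^2\big|^2+(U''(\rho)\wedge1)\big(|J|+|\dv J|\big).
\]
\end{itemize}

\begin{thm}[{\cite[Theorem 2.4]{FJ}}]\label{be}
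Assume $H4)$--$H7)$, $H6')^T$ and $\Theta\ge0$. Then, for $0<s\le t\le T$,
\begin{equation}\label{diss}
I(t)+\int_s^t\!\!\int_{\{u_r>0\}}U''(u_r)\,\nabla^*u_r\,\Theta\,\nabla u_r\;p_\infty\,dx\,dr\le I(s).
\end{equation}
Suppose that these hypotheses hold for every $T$, and that $\Theta\ge\lambda a$ for some $\lambda>0$. Then
\[
I(t)\le e^{-2\lambda(t-s)}I(s),\qquad 0\le s\le t,
\]
where $I(0):=\lim_{s\downarrow0}I(s)$. For every $t>0$ with $H_U(P_t|Q_0)<\infty$,
\[
0\le H_U(P_t|Q_0)-\lim_{r\to\infty}H_U(P_r|Q_0)\le\frac{I(t)}{2\lambda}.
\]
\end{thm}

Where $I$ is finite, differentiating \eqref{diss} gives the almost everywhere inequality stated in \cite{FJ}.

\begin{rem}\label{zero}
The hypotheses give $p_0$ no derivative, so $I(0)$ has to be defined. Formula \eqref{fish} cannot always serve. For $dX=dW-X\,dt$, $U(r)=(r-1)^2$ and $u_0=2\cdot\1_{x>0}$, it gives $0$ at time $0$, whereas $I(t)>0$ for $t>0$. If $H6)^T$ holds on $[0,T]$ and $H6')^T$ holds with $T'=T$, our proof works with $s=0$, and $I(0)$ may be read as \eqref{fish}. We do not prove this for a merely weakly differentiable $p_0$. The estimates of \cite{FJ} are also derived at positive times only, and are used there at time $0$ without further argument.
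\end{rem}

\appendix

\section{Proofs for Section \ref{s1}}\label{A}

\subsection{Proof of Lemma \ref{rep}}

\emph{$D$ is a stochastic integral.} Let $\mathcal S$ be the linear span of the variables $\psi(Y_0)$ and $\1_B(M^\varphi_t-M^\varphi_s)$, where $\psi$ is bounded and Borel, $\varphi\in C_0^\infty$, $s\le t$ and $B\in\sigma(Y_r,r\le s)$. If $|Z|\le1$ and $Z$ is orthogonal to $\mathcal S$, then $(1\pm Z)\Q^T$ are solutions of $(MP)_Q$ with initial law $Q_T$. Extremality forces $Z=0$. By the Hahn--Banach theorem, $\mathcal S$ is dense in $L^1(\Q^T)$.

Choose $\xi_n\in\mathcal S$ tending to $f(Y_T)$ in $L^1$. The martingale $D^n_t=\E^T(\xi_n|Y_s,s\le t)$ has the form $D^n_0+\int_0^th^n\cdot dM$ with $h^n$ predictable. By Doob's maximal inequality, $D^n$ converges uniformly in probability to a continuous $(\G_t)$-martingale, which is a version of $D$. Continuous local martingales null at $0$ tend to $0$ uniformly in probability if and only if their brackets do. Hence $\bar\sigma^*(t,Y_t)h^n_t$ is Cauchy in $L^2([0,T])$, in probability. Its limit is predictable and stays in the range of $\bar\sigma^*(t,Y_t)$. Applying the pseudo-inverse, we write it as $\bar\sigma^*(t,Y_t)h_t$ with $h$ predictable. Then
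\[
D_t=D_0+\int_0^th_s\cdot dM_s .
\]
Being a nonnegative martingale, $D$ vanishes on $[R,T]$.

\medskip
\emph{Its integrand is a gradient.} The density process of $\P^T$ with respect to $\Q^T$ is $D$. By Girsanov's theorem for absolutely continuous laws \cite[Theorem III.3.11]{JS}, $M-\int D^{-1}\bar ah\,dt$ is a $\P^T$-local martingale. By Theorem \ref{mns} applied to $P$, so is $M-\int(\bar b^P-\bar b^Q)\,dt$. Their difference is continuous and of finite variation, hence zero. Thus
\begin{equation}\label{key}
\bar a(t,Y_t)\,h_t=D_t\,(\bar b^P-\bar b^Q)(t,Y_t)
\end{equation}
holds $dt\otimes\P^T$-a.e. Both sides are adapted, so it holds $dt\otimes\Q^T$-a.e.\ on $\{D_t>0\}$. On $\{D_t=0\}$ the bracket of $D$ does not increase. There $\bar\sigma^*h=0$ a.e., and both sides of \eqref{key} vanish.

So \eqref{key} holds $dt\otimes\Q^T$-a.e. Since $D_t=\rho_t(Y_t)$ and $Y_t$ has density $q_{T-t}$, it shows that $\rho(\bar b^P-\bar b^Q)$ lies in the range of $\bar a$, $q_{T-t}dx\,dt$-a.e. Its image by the pseudo-inverse of $\bar a$ is therefore a gradient. For any gradient, \eqref{grad} and \eqref{key} give $\bar a\,(h-\nabla\rho(Y))=0$, so $h$ and $\nabla\rho(Y)$ have the same integral against $M$. \qed

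\subsection{Proof of Theorem \ref{main}}

Let $\tilde U=U+\Delta U(0)\1_{\{0\}}$, which is convex and continuous on $[0,\infty)$. For every stopping time $\tau\le T$, Jensen's inequality gives
\begin{equation}\label{ui}
\inf U\le\tilde U(D_\tau)\le\E^T(U(D_T)\,|\,\G_\tau).
\end{equation}
These variables are therefore uniformly integrable. Define
\[
A_t=\frac12\int_{(0,\infty)}L^r_t(D)\,U''(dr),\qquad N_t=\tilde U(D_t)-\tilde U(D_0)-A_t .
\]
The times $\tau_n=T\wedge\inf\{t:D_t\notin(1/n,n)\}$ increase to $R\wedge T$. By the It\^o--Tanaka formula,
\begin{equation}\label{tan}
N_{t\wedge\tau_n}=\int_0^{t\wedge\tau_n}U'_-(D_s)\,dD_s .
\end{equation}
This is a martingale, since $U'_-$ is bounded on $[1/n,n]$. By \eqref{ui}, $\E^TA_{\tau_n}\le H_U(P_0|Q_0)-\inf U$. As $A$ is constant after $R$, monotone convergence shows that $A_T$ is integrable.

It follows that $A$ and $N$ are continuous, and that $N_{t\wedge\tau_n}\to N_t$ in $L^1$. Hence $N$ is a continuous martingale, constant after $R$. Its bracket is finite, and by \eqref{tan} it equals $\int U'_-(D_s)^2\1_{s<R}\,d\langle D\rangle_s$. So the integral $\int U'_-(D_s)\1_{s<R}\,dD_s$ is well defined, and it equals $N$.

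Formula \eqref{dm} now follows from Lemma \ref{rep} and the identity
\[
\tilde U(D_t)-\tilde U(D_0)=U(D_t)-U(D_0)+\Delta U(0)\1_{0<R\le t}.
\]
The process $\1_{0<R\le t}=\1_{D_t=0<D_0}$ is predictable and nondecreasing, so \eqref{dm} is the Doob--Meyer decomposition. The occupation times formula gives \eqref{c2}. \qed

\section{Proofs for Section \ref{s2}}\label{B}

\subsection{Proof of Lemma \ref{boch}}

The operator $\bar L-\frac12V_jV_j$ is a $C^1$ vector field. With $C_{ji}=[V_j,V_i]$ we have
\[
[\tfrac12V_jV_j,V_i]=V_jC_{ji}+\tfrac12[C_{ji},V_j].
\]
Hence $[\bar L,V_i]v-V_jc_{ji}$ is of first order in $v$. On the other hand, since $K_{ji}c_{ji}=\frac12|c|^2$,
\[
\dv J=g_iV_jc_{ji}+\tfrac12|c|^2+g_ic_{ji}\dv\sigma_{\bullet j}.
\]
The terms $g_iV_jc_{ji}$ cancel in the left-hand side of the lemma. Its value at $x$ therefore depends on $v$ only through $\nabla v(x)$, and we may take $v(x)=\xi\cdot x$.

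Put $\alpha=|g|^2=\xi^*a\xi$. Then
\[
g_i\bar Lg_i=\tfrac12\bar L\alpha-\tfrac12|K|^2,\qquad g_iV_i\bar Lv=(a\xi)\cdot\nabla(\bar b\cdot\xi),\qquad J=\tfrac12a\nabla\alpha-g_iK_{ij}\sigma_{\bullet j}.
\]
By the definition of $\bar b$, $\dv(a\nabla\alpha)=(L+\bar L)\alpha$. Using \eqref{alg}, the left-hand side of the lemma becomes
\[
-\tfrac12L\alpha-(a\xi)\cdot\nabla(\bar b\cdot\xi)-\tfrac12|S|^2+\dv(g_iK_{ij}\sigma_{\bullet j}).
\]
Here $K_{ji}=\sigma_{mj}\partial_m\sigma_{li}\,\xi_l$ and $|S|^2=\frac12(K_{ji}K_{ji}+K_{ij}K_{ji})$. These four terms are, in order, the four lines of \eqref{theta} contracted with $\xi_l\xi_{l'}$. \qed

\subsection{Proof of Proposition \ref{path}}

The Fokker--Planck equation $\partial_tp=L^*p$ holds classically for $t>0$, because its right-hand side is continuous. Since $L^*(p_\infty u)=p_\infty\bar Lu$, we get $(\partial_t+\bar L)\rho=0$. Thus $d\rho=\nabla\rho\cdot dM$. We claim that
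\begin{equation}\label{dg}
dg_i=\nabla g_i\cdot dM+[\bar L,V_i]\rho\;dt .
\end{equation}
This would be It\^o's formula if $\rho$ were smooth. In general we use Friedrichs' commutator argument \cite{Fri}.

Let $\eta_\varepsilon$ be a standard spatial mollifier, $\rho^\varepsilon=\eta_\varepsilon*\rho$ and $r^\varepsilon=(\partial_t+\bar L)\rho^\varepsilon$. It\^o's formula applies to $V_i\rho^\varepsilon$, with drift $[\bar L,V_i]\rho^\varepsilon+V_ir^\varepsilon$. The function $r^\varepsilon$ is a finite sum of terms $k\,(\eta_\varepsilon*w)-\eta_\varepsilon*(kw)$, with $k\in C^1$ and $w$ continuous. The gradient of such a term at $x$ is
\[
\big(\nabla k\,(\eta_\varepsilon*w)-w\,(\eta_\varepsilon*\nabla k)\big)(x)+\int\nabla\eta_\varepsilon(x-y)\,(k(x)-k(y))\,(w(y)-w(x))\,dy .
\]
It tends to $0$ locally uniformly, since $\int|z||\nabla\eta_\varepsilon(z)|dz$ does not depend on $\varepsilon$. Also $\rho^\varepsilon\to\rho$ locally uniformly together with two spatial derivatives. Letting $\varepsilon\to0$ proves \eqref{dg}.

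We have $d\langle\rho\rangle=|g|^2dt$, $d\langle\rho,g_i\rangle=g_jK_{ji}\,dt$ and $\sum_id\langle g_i\rangle=|K|^2dt$. By It\^o's formula for the pair $(\rho,g)$, the martingale part of $F$ is $\int\nabla F\cdot dM$, and its drift is
\[
\kappa\,g_i[\bar L,V_i]\rho+\tfrac12\kappa|K|^2+\kappa'g^*Sg+\tfrac14\kappa''|g|^4
=\kappa\Big(g_i[\bar L,V_i]\rho+\tfrac18|c|^2\Big)+\Lambda .
\]
It remains to apply Lemma \ref{boch}, noting that $\kappa(\rho)\dv J=\dv(\kappa(\rho)J)$ by \eqref{alg}. The sign of $\Lambda$ is given by $H7)$. \qed

\subsection{Proof of Theorem \ref{be}}

By monotonicity, $\kappa\le C_\delta(U''\wedge1)$ and $|\kappa'|\le C_\delta(|U^{(3)}|\wedge1)$. Recall that each $Y_t$ has density $p_\infty$. On $[0,T']$ with $T'<T$, condition $H6')^T$ has two consequences.
\begin{itemize}
\item The process $\int\nabla F\cdot dM$ is a square integrable martingale, because $2\sigma^*\nabla F=\kappa'|g|^2g+\kappa\,\sigma^*\nabla|g|^2$.
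\item The term $\int\dv(\kappa J)\,dt$ is integrable and centred. Indeed, for a.e.\ $t$ the $C^1$ field $p_\infty\kappa J$ and its divergence are integrable on $\R^d$. Testing against cutoffs $\chi(x/n)$ shows that the divergence has integral $0$.
\end{itemize}
All other terms in Proposition \ref{path} are nonnegative. So, for $0\le s\le t<T$, we have in $[0,\infty]$
\[
\E^TF(s,Y_s)+\E^T\int_s^t\big(\kappa(\rho)\,\nabla^*\rho\,\Theta\,\nabla\rho\big)(r,Y_r)\,dr\le\E^TF(t,Y_t).
\]
As $\delta\downarrow0$, $\kappa(\rho)$ increases to $U''(\rho)$ on $\{\rho>0\}$, while $\nabla\rho=0$ on $\{\rho=0\}$. Monotone convergence and reversal of time give \eqref{diss}.

If $\Theta\ge\lambda a$, then \eqref{diss} shows that $I$ is nonincreasing and that $(1+2\lambda h)I(r+h)\le I(r)$ for $r,h>0$. Iterating with $h=(t-s)/n$ and letting $n\to\infty$ gives the exponential bound for $s>0$. We then let $s\downarrow0$.

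Finally, $\sigma$ and $\bar b$ are locally Lipschitz, so $(MP)_Q$ has a unique solution with initial law $Q_0$, which is thus extremal. For $t>0$, the solution started from $P_t$ satisfies $H3)_P$, by $H6)$. Corollary \ref{cor} gives, for $r>t$,
\[
H_U(P_t|Q_0)-H_U(P_r|Q_0)=\int_t^rI(s)\,ds\le\frac{I(t)}{2\lambda}.
\]
Letting $r\to\infty$ completes the proof. \qed

\section{Comparison with the proofs in \cite{FJ}}\label{C}

For Theorem \ref{main}, the argument of \cite{FJ} starts with Lemma A.1 there. That lemma uses a result on the vanishing of $a\nabla p$ on $\{p=0\}$, mollification estimates, Dunford--Pettis compactness and a measurable diagonalization of $a$. It gives a gradient even without extremality, but the theorem does not need this. None of these steps appears above: identity \eqref{key} replaces them all. The general representation theorem quoted in \cite{FJ} is replaced by the density of $\mathcal S$. Comparing drifts by Girsanov's theorem, and stopping before using the It\^o--Tanaka formula, are common to both proofs.

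For Theorem \ref{be}, the argument of \cite{FJ} constructs the reversed stochastic flow, differentiates it, inverts its Jacobian, differentiates a family of martingales in the starting point, and then computes in coordinates. Formula \eqref{dg} and Lemma \ref{boch} replace this. The nonnegative term $\Lambda$ goes back to Bakry and \'Emery \cite{BE} and to Arnold, Carlen and Ju \cite{ACJ}. The shift by $\delta$, the divergence term and the use of the symmetric part $S$ come from \cite{FJ}, where the last is credited to Arnold.

It remains to compare the integrability conditions. In coordinates,
\[
J_k=\Gamma_{kll'}\,\partial_l\rho\,\partial_{l'}\rho,\qquad\Gamma_{kll'}=(\sigma_{l'i}a_{mk}-\sigma_{ki}a_{ml'})\,\partial_m\sigma_{li}.
\]
Since $\Gamma$ is antisymmetric in $k$ and $l'$,
\[
\dv J=\partial_k\Gamma_{kll'}\,\partial_l\rho\,\partial_{l'}\rho+\Gamma_{kll'}\,(\partial_l\rho\,\partial_k\ln p_\infty+\partial_{kl}\rho)\,\partial_{l'}\rho .
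\]
The last two conditions of $H6')$ in \cite{FJ} make $J$ and both terms of $\dv J$ integrable against $(U''(\rho)\wedge1)\,p_\infty dx\,dt$. The first two are the first two terms of our $H6')^T$.

\end{document}
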